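\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmsum}{Theorem~\ref{thsum}}
\newtheorem*{thmpret}{Theorem~\ref{thpret}}
\newtheorem*{thmthree}{Theorem~\ref{ththree}}

\newcommand{\Pf}{\noindent {\bf Proof: }}
\newcommand{\Prob}{\noindent {\bf Problem: }}

\begin{document}
\title{$\SU$-cyclic surgeries on Montesinos knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

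\begin{abstract}
Call a Dehn surgery $\SU$-cyclic if every $\SU$-representation of its
fundamental group has finite cyclic image. We show that a non-torus
Montesinos knot with a non-trivial $\SU$-cyclic surgery is the $(-2,3,7)$
pretzel knot or its mirror image. No hypothesis is placed on the Alexander
polynomial. The proof combines explicit families of representations with a
bound on twisted cohomology that makes instanton homology applicable.
\end{abstract}

\maketitle

\section{Introduction}

Mattman~\cite{M} proved that, torus knots aside, $(-2,3,7)$ is the one
three-strand pretzel knot with a non-trivial cyclic surgery. Ichihara and
Jong~\cite{IJ} extended this to Montesinos knots and classified their finite
surgeries as well (see also \cite{FIKMS}). The pretzel and Montesinos knots
with L-space surgeries were then found by Lidman and Moore~\cite{LM} and
Baker and Moore~\cite{BM}.

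Since the work of Kronheimer and Mrowka~\cite{KM1}, it has been natural to
ask for more than a non-cyclic group, namely for a representation in $\SU$
with non-cyclic image. We call a surgery {\em $\SU$-cyclic} if every
homomorphism from its fundamental group to $\SU$ has finite cyclic image.
Equivalently, the slope is not $0$ and there is no irreducible
$\SU$-representation. Such a surgery need not be cyclic, as slope $37/2$ on
the $(-2,3,7)$ pretzel knot shows \cite[Example 1.7]{L}. Our first theorem
says that the weaker condition nevertheless admits no new Montesinos knots.

\begin{theorem} \label{thmain}
Let $K$ be a Montesinos knot which is not a torus knot. Then $K$ has a
non-trivial $\SU$-cyclic surgery if and only if it is the $(-2,3,7)$ pretzel
knot or its mirror image.
\end{theorem}

When there are four or more tangles we prove a stronger statement, and the
tangles need not be rational. The fraction of a general tangle is recalled in
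Section~\ref{secnot}.

\begin{theorem} \label{thsum}
Let the knot $K$ be a cyclic sum of two-string tangles whose fractions are
finite, at least four of them being non-integral. For every $\beta \in \R$
the group of $K$ has an irreducible $\SU$-representation taking the meridian
to $i$ and the longitude to $e^{i\beta}$. Consequently, every non-trivial
surgery on $K$ has an irreducible $\SU$-representation.
\end{theorem}

The closest earlier result is due to Li and Ye~\cite[Corollary 1.6]{LY}.
Apart from the $(2,2s+1)$ torus knots, the $(-2,3,2s+1)$ pretzel knots and
their mirror images, they show that a Montesinos knot has finitely many
$\SU$-cyclic slopes, and that each such slope $p/q$ is {\em degenerate}:
$\Delta_K(\xi^2)=0$ for some $p$th root of unity $\xi$. This leaves two
things to do. One is to rule out the degenerate slopes. Results which allow
such slopes were obtained for two-bridge knots by Bowden and Howie~\cite{BH}
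and for knots with few crossings by Bascap\`e~\cite{Ba}. The other is to treat
the $(-2,3,2s+1)$ pretzel knots, whose large surgeries are all L-spaces, so
that the rank of Floer homology gives no obstruction.

We do not list the $\SU$-cyclic slopes of the $(-2,3,7)$ pretzel knot itself.
Nor do we settle the question for all arborescent knots, although
Theorem~\ref{thsum} applies to many that are not Montesinos.

\vspace{12pt}

\Prob Show that an arborescent knot with an essential Conway sphere has no
non-trivial $\SU$-cyclic surgery.

\vspace{12pt}

Besides Theorem~\ref{thsum}, the proof of Theorem~\ref{thmain} rests on the
next two results. A rational homology sphere $Y$ is an {\em instanton
L-space} if its framed instanton homology satisfies
$\dim_{\C} I^{\#}(Y) = |H_1(Y;\Z)|$.

\begin{theorem} \label{thpret}
For $s \geq 4$, every non-trivial surgery on the $(-2,3,2s+1)$ pretzel knot
has an irreducible $\SU$-representation.
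\end{theorem}

\begin{theorem} \label{ththree}
Every $\SU$-cyclic surgery on a Montesinos knot with at most three tangles is
an instanton L-space.
\end{theorem}

We also use the following known classification: {\em a non-trivial Montesinos
knot with a non-trivial instanton L-space surgery is, up to mirror image, a
$(2,2s+1)$ torus knot or a $(-2,3,2s+1)$ pretzel knot with $s \geq 1$.} This
is the instanton form of the theorem of Baker and Moore, through which Li and
Ye prove the corollary quoted above (see \cite[Remark 1.8, Theorem 1.9, and
the proof of Corollary 1.6]{LY}). Instanton and Heegaard Floer L-spaces have
since been identified in \cite{SHI}.

\vspace{12pt}

\Pf (of Theorem~\ref{thmain}) Slopes $18$ and $19$ on the $(-2,3,7)$ pretzel
knot give lens spaces \cite{FS}. Conversely, let $K$ be a non-torus
Montesinos knot with a non-trivial $\SU$-cyclic surgery. By
Theorem~\ref{thsum}, at most three of its tangles are non-integral. Integral
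tangles can be absorbed into their neighbours, so Theorem~\ref{ththree}
applies and the surgery is an instanton L-space. Hence, up to mirror image,
$K$ is a $(-2,3,2s+1)$ pretzel knot. The values $s=1,2$ give torus knots, and
Theorem~\ref{thpret} excludes $s \geq 4$. \qed

\vspace{12pt}

Section~\ref{secnot} fixes notation. Theorems~\ref{thpret}, \ref{thsum}, and
\ref{ththree} occupy Sections~\ref{secpret}, \ref{secsum}, and
\ref{secthree}, respectively. Only the last of these uses gauge theory.

\section{\label{secnot}Notation and $\SU$-representations}

Let $M$ be the exterior of a knot $K \subset S^3$, with meridian $\mu$ and
preferred longitude $\la$. We write $M(p/q)$ for the surgery of slope $p/q$,
where $\gcd(p,q)=1$ and, the surgery being non-trivial, $q \geq 1$. We regard
$\SU$ as the unit quaternions, with $\tr = 2\re$, and $S^2 \subset \SU$ as the
purely imaginary ones. A representation is irreducible exactly when its image
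is non-abelian.

An irreducible representation $\rho$ of $\pi_1(M)$ can be conjugated so that
$$\rho(\mu) = e^{i\alpha}, \qquad \rho(\la) = e^{i\beta}, \qquad
0 < \alpha < \pi .$$
The angles $\alpha$ and $\beta \in \R/2\pi\Z$ depend continuously on $\rho$,
and along a path we lift $\beta$ continuously to $\R$. Multiplying $\rho$ by
the non-trivial homomorphism $\pi_1(M) \to \{\pm 1\}$ gives its {\em twist},
which has angles $(\pi - \alpha, -\beta)$. The following way of using these
angles is standard; compare \cite{Bu,BH,L,SZ}.

\begin{lemma} \label{lepath}
Suppose $M(p/q)$ has no irreducible $\SU$-representation, and put
$L = p\alpha + q\beta$. Let $B = \pi/2$ if $p$ is odd and $B = \pi$ if $p$ is
even.
\begin{enumerate}
\item No irreducible representation of $\pi_1(M)$ has $L \in 2B\Z$.
\item If a path of irreducible representations starts at
$(\alpha,\beta) = (\pi/2,0)$, then $4 \nmid p$, and along the path $L$
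differs from its initial value by less than $B$.
\end{enumerate}
\end{lemma}

\Pf A representation factors through $\pi_1(M(p/q))$ when $L \in 2\pi\Z$, and
its twist does so when $L \in p\pi + 2\pi\Z$. This gives (1). In (2) the
initial value is $p\pi/2$. By (1), $4 \nmid p$, so this value is midway
between two consecutive multiples of $2B$. \qed

\vspace{12pt}

A {\em tangle} will be a diagram of two strings in a disc, without closed
components, with ends $nw$, $ne$, $sw$, $se$. A {\em Fox colouring} assigns
numbers to its arcs so that, at each crossing, twice the colour of the
overarc is the sum of the other two colours. The end colours satisfy
$nw+se=ne+sw$. There are two more arcs than crossings, and modulo $2$ a
colouring is constant on each string. So the integer colourings with $nw=0$
form an infinite cyclic group, and a generator is even on one string and odd
on the other. After division by an odd integer its end colours are
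\begin{equation} \label{eqends}
(nw,ne,sw,se) = (0,\,b,\,-a,\,b-a), \qquad a \geq 0, \quad \gcd(a,b)=1.
\end{equation}
The {\em fraction} of the tangle is $b/a$. For rational tangles this is
Conway's fraction \cite{KL}. Two ends lie on the same string exactly when
their colours in (\ref{eqends}) have the same parity. Thus the strings cross
from left to right if $a$ is odd, and turn back if $a$ is even.

The {\em cyclic sum} of tangles $T_1, \dots, T_n$ is formed by joining the
right ends of $T_k$ to the left ends of $T_{k+1}$, indices being taken modulo
$n$. The two strands to the left of $T_k$ form the $k$th {\em gap}. We write
$b_k/a_k$ for the fraction of $T_k$. A {\em Montesinos knot} is a knot which
is a cyclic sum of rational tangles with finite fractions; this includes the
two-bridge knots.

If the cyclic sum is a knot, at most one $a_k$ is even. If all are odd, we
orient the knot to run rightwards in every gap and call it {\em parallel}.
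Otherwise we number the tangles so that $a_n$ is even. Each gap then has one
strand in each direction, and we call the knot {\em antiparallel}.

Given $\theta \in \R$, multiply the colouring (\ref{eqends}) by $\theta$ and
read the colours as angles along a great circle of $S^2$, with unit normal
$\nu$. Conjugation by a point of this circle reflects the circle in that
point. So, however the strings are oriented, sending each Wirtinger generator
to the label of its arc is a representation of the tangle group. We call this
a {\em circular labelling}. Circular labellings of the $T_k$, possibly on
different circles, define a representation $\rho$ of $\pi_1(M)$ as soon as
they agree in the gaps.

To compute $\rho(\la)$, consider a string with initial label $u$ which passes
under arcs labelled $w_1, \dots, w_m$, the Wirtinger relations conjugating
its label successively by $w_1^{\eps_1}, \dots, w_m^{\eps_m}$. Its {\em
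holonomy} is
$$g = w_m^{\eps_m} \cdots w_1^{\eps_1} \, u^{-(\eps_1 + \dots + \eps_m)}.$$
This conjugates $u$ to the final label of the string. It lies in the circle
group $\exp(\R\nu)$, being a product of an even number of unit vectors
perpendicular to $\nu$. The product of the holonomies of all the strings,
taken from right to left in their order along $K$, is $\rho(\la)^{\pm 1}$.

\section{\label{secpret}Proof of Theorem~\ref{thpret}}

Here $K$ is the $(-2,3,2s+1)$ pretzel knot with $s \geq 4$. By
Nakae~\cite[Proposition 2.1]{N},
$$\pi_1(M) = \langle c,l \mid l c l^s c l = clc\, l^{s-1} clc \rangle,
\qquad \mu = c, \qquad \la = c^{-(2s-2)} W c^{-(2s+9)},$$
where $W = l c l^s c l^s c l$. As $\la$ commutes with $c$, we have
$\mu^{4s+8}\la = cW$. Let $\eta \equiv (4s+8)\alpha + \beta$ be the angle of
this element. Modulo $2\pi$,
$$L = k\alpha + q\eta, \qquad \mbox{where } k = p - (4s+8)q \equiv p
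\pmod 4 .$$
We use the same letters for group elements and their images in $\SU$.

For $0 < \ph < \pi$ and $\ka \in \R$, put $l = e^{i\ph}$, $E = e^{i\ka}$, and
$U(x) = \sin x/\sin\ph$. Define $\tau > 0$, $Q \in \R$, and $Z \in \C$ by
$$\frac{1}{\tau} - \tau = U(\ka), \qquad Q = 1 - \tau U(\ka - \ph), \qquad
Z = \frac{l(l-1)\bar{E} - \tau}{l^2-1}.$$

\begin{lemma} \label{lerep}
Suppose $\ka \equiv (s-1)\ph \pmod{\pi}$, $Q>0$, and $|Z|^2 \leq Q$. Put
$\sigma = -\sqrt{Q}$, $z = Z/\sigma$, and $v = \sqrt{1-|z|^2}$. Then $l$ and
$c = z\bar{l} + vj$ define a representation of $\pi_1(M)$, which is
irreducible exactly when $|Z|^2 < Q$. Moreover,
\begin{gather}
2\re z = \sigma/\tau, \qquad 2\re(zE) = \sigma, \label{eqz} \\
2\sigma \re c = \frac{\cos(\ka + \ph/2)}{\cos(\ph/2)} + 2\tau\cos\ph,
\label{eqalpha} \\
cW = 1 - Q - \sigma U(\ka)\, c. \label{eqeta}
\end{gather}
In particular, in the irreducible case $\sin\eta$ has the sign of $\sin\ka$.
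\end{lemma}

\Pf Since $Z = l\bar{E}/(l+1) - \tau/(l^2-1)$, for real $\psi$ we have
$$2\re(Ze^{i\psi}) = \frac{\cos(\psi - \ka + \ph/2)}{\cos(\ph/2)}
- \tau U(\psi - \ph).$$
The value $\psi = -\ph$ gives (\ref{eqalpha}). The values $\psi = 0$, $\ka$,
and $\ka - \ph$ give
\begin{gather*}
2\re Z = U(\ka) - U(\ka-\ph) + \tau = Q/\tau, \\
2\re(ZE) = Q, \qquad 2\re(ZE\bar{l}) = 1 - \tau U(\ka - 2\ph),
\end{gather*}
and (\ref{eqz}) follows. Let $d = l^{1/2} c\, l^{1/2} = z + vj$. Then
$\tr(dE) = \sigma$ and $d^2 = (\sigma/\tau)d - 1$, so
$$\tr(d^2E\bar{l}) = \frac{1}{\tau} - U(\ka - 2\ph) - 2\cos(\ka-\ph)
= \frac{1}{\tau} - U(\ka) = \tau .$$

As $l^{s-1} = \pm E$, the relation of $\pi_1(M)$ reads
$l(dEd)l = d^2(E\bar{l})d^2$. By the identity $xyx = \tr(xy)x - \bar{y}$ in
$\SU$, the two sides are
$$\sigma(l^2z + vj) - l^2\bar{E} \qquad \mbox{and} \qquad
\sigma(z+vj) - \tau - l\bar{E}.$$
They agree by the definition of $Z$. The elements $c$ and $l$ commute exactly
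when $v=0$.

Finally, $(dE)^3 = (Q-1)dE - \sigma$, so
$$W = l^{1/2}\, dEdEd\; l^{1/2} = (Q-1)(lz+vj) - \sigma l\bar{E}.$$
Adding $(Q-1)c^{-1} = (Q-1)(l\bar{z} - vj)$ and using (\ref{eqz}), we get
$$W + (Q-1)c^{-1} = -\sigma l\,(U(\ka-\ph) + \bar{E}) = -\sigma U(\ka).$$
Multiplication by $c$ gives (\ref{eqeta}). \qed

\begin{lemma} \label{leregion}
Let $\ka_0 = 3(\ph - \pi)/2$. Then $Z=0$ exactly when
$\ka \equiv \ka_0 \pmod{2\pi}$, and in that case $Q=0$. If
$\pi/3 < \ph < \pi$ and $\ka = \pi$, then $|Z|^2 > Q$. If
$\pi/3 < \ph < 5\pi/6$ and $\ka_0 < \ka \leq 0$, then $|Z|^2 < Q$.
\end{lemma}

\Pf Put $\zeta = \tau E$. Then
$$(l^2-1)EZ = 2\sin(\ph/2)\,e^{i\ka_0} - \zeta .$$
So $Z=0$ forces $\ka \equiv \ka_0$. Conversely,
$U(\ka_0) = (1 - 4\sin^2(\ph/2))/(2\sin(\ph/2))$, so at $\ka_0$ we have
$\tau = 2\sin(\ph/2)$, $Z=0$, and $Q = 2\re(ZE) = 0$.

Now let $\pi/3 < \ph < \pi$, so that $-\pi < \ka_0 < 0$. At $\ka = \pi$ we
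have $Q=0$ and $Z \neq 0$. At $\ka = 0$ we have $Q=2$ and
$|Z|^2 = 1 + 1/(4\sin^2\ph)$, which is less than $2$ if $\ph < 5\pi/6$.

As $\ka$ runs over $\R/2\pi\Z$, the point $\zeta$ runs once around the circle
$|\zeta|^2 = 1 - \im\zeta/\sin\ph$. On this circle $Q - |Z|^2$ is the
restriction of a real affine function of $\zeta$, so it has at most two
zeros. For $\ph < 5\pi/6$, one is at $\ka_0$ and the other has
$0 < \ka < \pi$. Hence there is none in $(\ka_0,0]$. \qed

\vspace{12pt}

For an integer $m$, consider the line $\ka = (s-1)\ph - m\pi$. It meets
$\ka = \ka_0$ and $\ka = 0$ at
$$\ph_0 = \frac{(2m-3)\pi}{2s-5} \qquad \mbox{and} \qquad
\ph_1 = \frac{m\pi}{s-1}.$$
If $\pi/3 < \ph_1 < 5\pi/6$, then $\ph_0 < \ph_1$, and the two lemmas provide
a path $\Gamma_m$ of irreducible representations, defined for
$\max(\ph_0,\pi/3) < \ph \leq \ph_1$. At $\ph_1$ we have $\tau = 1$ and
$Q=2$, so we may take
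\begin{equation} \label{eqend}
\eta = \pi, \qquad \cos\alpha = -\frac{1 + 2\cos\ph_1}{2\sqrt{2}}.
\end{equation}
On the rest of $\Gamma_m$ we have $\sin\ka < 0$, and so $\pi < \eta < 2\pi$.

\begin{lemma} \label{leextend}
Let $\pi/3 < \ph_1 < 5\pi/6$.
\begin{enumerate}
\item If $\ph_0 > \pi/3$, then $\Gamma_m$ extends continuously to $\ph_0$,
where it is irreducible with $\alpha = \pi/2$, $\eta = 2\pi$, and
$\beta \equiv 0$.
\item If $s \geq 5$ and $\ph_1 \leq 2\pi/3$, there is a first value
$\ph_2 > \ph_1$ at which $|Z|^2 = Q$ on the line. The path $\Gamma_m$ extends
over $[\ph_1,\ph_2)$ through irreducible representations with
$0 < \eta \leq \pi$, one of which has $\alpha = \pi/2$. As $\ph \to \ph_2$,
we have $\alpha \to \ph_2/2$.
\end{enumerate}
\end{lemma}

\Pf (1) As $\ph \to \ph_0$, we have $Q \to 0$. Since the limit of $E$ is not
real, (\ref{eqz}) shows that $z \to 0$. Thus $c \to j$, and $cW \to 1$ by
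(\ref{eqeta}).

(2) The line reaches $\ka = \pi$ at $\ph = \ph_1 + \pi/(s-1) < \pi$, and
there $|Z|^2 > Q$. So $\ph_2$ exists and $0 < \ka < \pi$ on $(\ph_1,\ph_2]$.
This gives the bounds on $\eta$. At $\ph_2$ we have $Z \neq 0$, so $Q>0$ and
Lemma~\ref{lerep} gives an abelian representation. The relation then says
$l = c^2$, whence $c = \pm e^{i\ph_2/2}$ and $z = \pm e^{3i\ph_2/2}$. Both
$\re z$ and $\cos(3\ph_2/2)$ are negative, so the sign is $+$. Therefore
$\alpha \to \ph_2/2 < \pi/2$. By (\ref{eqend}), $\alpha \geq \pi/2$ at
$\ph_1$, so $\alpha$ takes the value $\pi/2$. \qed

\begin{thmpret}
For $s \geq 4$, every non-trivial surgery on the $(-2,3,2s+1)$ pretzel knot
has an irreducible $\SU$-representation.
\end{thmpret}

\Pf Suppose $M(p/q)$ has none. We contradict Lemma~\ref{lepath}.

\vspace{6pt}

{\em The case $s \geq 6$.} There is an integer $m$ with
$(s+2)/3 < m \leq 2(s-1)/3$. Indeed, $m=3$ serves for $s=6$, and for
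$s \geq 7$ the interval has length at least $1$. These inequalities say that
$\ph_0 > \pi/3$ and $\ph_1 \leq 2\pi/3$. By Lemma~\ref{leextend}, a path of
irreducible representations joins one with $(\alpha,\eta) = (\pi/2,2\pi)$ and
$\beta \equiv 0$ to one with $\alpha = \pi/2$ and $\eta \leq \pi$. Along it
$L$ drops by at least $q\pi \geq B$, which is impossible.

\vspace{6pt}

{\em The case $s=5$.} We first use $\Gamma_3$, for which $\ph_0 = 3\pi/5$ and
$\ph_1 = 3\pi/4$. It starts at $(\alpha,\eta) = (\pi/2,2\pi)$. At
$\ph = 2\pi/3$ we have $\ka = -\pi/3$, $\tau = (1+\sqrt{5})/2$, $Q=1$, and
$cW = -c$. By (\ref{eqalpha}) and (\ref{eqend}), the values of
$(\alpha,\eta)$ at $\ph = 2\pi/3$ and at $\ph_1$ are
$$(\pi/2 + \delta_1,\ 3\pi/2 + \delta_1) \qquad \mbox{and} \qquad
(\pi/2 - \delta_2,\ \pi),$$
where $\delta_1 = \arcsin\frac{3-\sqrt{5}}{4}$ and
$\delta_2 = \arcsin\frac{2-\sqrt{2}}{4}$. Note that
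$0 < \delta_2 < 0.19 < \delta_1$. Lemma~\ref{lepath} gives $4 \nmid k$ and
$$q(\pi/2 - \delta_1) - k\delta_1 < B, \qquad q\pi + k\delta_2 < B.$$
Eliminating $k$, we find
$q\pi\delta_1 < B(\delta_1 + \delta_2) < 2B\delta_1$. So $q=1$ and $B = \pi$,
and $k$ is even. The second inequality now gives $k<0$, and the first gives
$k > -1 - \pi/(2\delta_1) > -10$. Thus $k=-2$ or $k=-6$.

Next we use $\Gamma_2$, for which $\ph_0 = \pi/5$ and $\ph_1 = \pi/2$. At
$\ph_1$ we have $\eta = \pi$ and $\alpha > \pi/2$. As $\ph \to \pi/3$, we have
$\ka \to -2\pi/3$, $\tau \to (1+\sqrt{5})/2$, and $Q \to 1$, so
(\ref{eqalpha}) and (\ref{eqeta}) give $(\alpha,\eta) \to (4\pi/5,9\pi/5)$.
Hence $\eta - 2\alpha$ changes sign on $\Gamma_2$, which excludes $k=-2$.

The same line passes through $\ph = \ka = 2\pi/3$, where $Q=1$ and
$|Z| = |l-1-\tau|/\sqrt{3} > 1$. So $\ph_2 < 2\pi/3$, and near $\ph_2$ we have
$\alpha < \pi/3$ and $\eta - 6\alpha > -2\pi$. Since
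$\eta - 6\alpha < -2\pi$ at $\ph_1$, this excludes $k=-6$.

\vspace{6pt}

{\em The case $s=4$.} Here there is a further family of representations. Take
$l = e^{i\pi/3}$ and $c = l^{-1/2}d\,l^{-1/2}$, where
$d = yi + \sqrt{1-y^2}\,j$ and $|y|<1$. Since $l^3 = d^2 = -1$, the relation
$ldl^3dl = d^2l^2d^2$ holds and $cW=1$. These representations are irreducible,
with $\eta \equiv 0$ and $\cos\alpha = y\sqrt{3}/2$. So $\alpha$ takes every
value in $(\pi/6,5\pi/6)$. If $k=0$ or $|k| \geq 3$, one of these values has
$k\alpha \in 2\pi\Z$. Hence $|k|$ is $1$ or $2$.

The path $\Gamma_2$ has $\ph_0 = \pi/3$ and $\ph_1 = 2\pi/3$. It ends at
$(\alpha,\eta) = (\pi/2,\pi)$, where $L = k\pi/2 + q\pi$. If $|k|=2$, then $q$
is odd and this lies in $2\pi\Z$. So $|k|=1$, $p$ is odd, and the final value
of $L$ is an odd multiple of $\pi/2$. As $\ph \to \pi/3$, we have $\tau \to 1$
and $Q \to 0$. Then $\eta \to 2\pi$ by (\ref{eqeta}). Also $\re z \to 0$ by
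(\ref{eqz}), so $\limsup |\alpha - \pi/2| \leq \pi/3$. Thus $L$ moves more
than $\pi/2$ away from its final value and passes through a multiple of
$\pi$, a contradiction. \qed

\section{\label{secsum}Proof of Theorem~\ref{thsum}}

Let $K$ be the cyclic sum of $T_1, \dots, T_n$, with every $a_k \geq 1$. For
pretzel and Montesinos knots, families of representations obtained by moving
the tangles relative to one another are well known \cite{Z,PP,C}. What we
need is the behaviour of the longitude along such a family.

Call $d \in [0,\pi)$ {\em admissible} for $T_k$ if $a_k$ is odd and $d$ is a
multiple of $2\pi/a_k$, or if $a_k$ is even and $d$ is an odd multiple of
$\pi/a_k$.

\begin{lemma} \label{learea}
Fix an admissible $d_k$ for each $T_k$. There is a sign $\eps = \pm 1$ with
the following property. For every closed geodesic polygon $x_1 \cdots x_n$ in
$S^2$ whose side $x_kx_{k+1}$ has length $d_k$, there is a representation
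$\rho$ of $\pi_1(M)$ such that each $x_k$ is the image of a meridian and
$$\re\rho(\la) = \eps\cos A,$$
where $A$ is the signed area of the polygon.
\end{lemma}

\Pf We first fix a circular labelling of each tangle, dropping the index $k$.
If $K$ is parallel, take $a\theta \in 2\pi\Z$. By (\ref{eqends}) the two left
labels agree, as do the two right labels. The angle $b\theta$ between left and
right can be any multiple of $2\pi/a$ modulo $2\pi$, and we make it $d$.

If $K$ is antiparallel, take $a\theta \in \pi + 2\pi\Z$. Now the two labels
on either side are antipodal. The angle between the labels of the rightward
strands on the two sides is $e\theta$, where $e \in \{b, b-a, b+a\}$ is prime
to $a$. If $a$ is odd, these two ends lie on one string, so $e$ is even and
$e\theta$ can be any multiple of $2\pi/a$. If $a$ is even, then $e$ is prime
to $2a$ and $e\theta$ can be any odd multiple of $\pi/a$. Again we make the
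angle $d$.

Given the polygon, rotate the labelling of $T_k$ so that the rightward
strands have label $x_k$ on its left and $x_{k+1}$ on its right. The
labellings then agree in the gaps and define $\rho$. Let $\nu_k$ be the normal
to the $k$th circle, so that $g_k = \exp(d_k\nu_k/2)$ conjugates $x_k$ to
$x_{k+1}$. Put $H = g_n \cdots g_1$. Conjugation by $H$ is parallel transport
around the polygon. By Gauss--Bonnet, $H \in \exp(\R x_1)$ and
$\re(H^2) = \cos A$.

An element of $\exp(\R\nu_k)$ is determined up to sign by its effect on one
label. So a string crossing $T_k$ has holonomy $\pm g_k$ if it runs rightwards
and $\pm g_k^{-1}$ if it runs leftwards. A string which turns back reverses
its label, and has holonomy $\pm\nu_n$. The signs depend only on the
labellings fixed at the outset.

In the parallel case the product of the holonomies is $\pm H^2$. In the
antiparallel case, with $G = g_{n-1} \cdots g_1 = g_n^{-1}H$, it is
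$$\pm\nu_n G^{-1}\nu_n G = \pm\nu_n H^{-1}\nu_n H = \mp H^2 .$$
Here we used that $g_n$ commutes with $\nu_n$, and that
$\nu_nH^{-1} = H\nu_n$ because $\nu_n \perp x_1$. \qed

\begin{lemma} \label{lesides}
Any two of the tangles with non-integral fractions have admissible lengths
$d,d' \in (0,\pi)$ such that
$$\pi < d+d' < \frac{8\pi}{5}, \qquad |d-d'| \leq \frac{2\pi}{5}, \qquad
1 + \cos d + \cos d' + \cos\frac{2\pi}{5} \geq 0.$$
\end{lemma}

\Pf A denominator $a \geq 2$ other than $4$ and $5$ has an admissible length
in $[\pi/2,2\pi/3]$. For even $a$ take $\pi/2$ or $\pi/2 + \pi/a$. For
$a = 3,7,9,11$ take $2\pi/3$, $4\pi/7$, $2\pi/3$, $6\pi/11$. For odd
$a \geq 13$ the admissible lengths are less than $\pi/6$ apart. When $a$ is
odd, the length chosen is not $\pi/2$.

For $a=4$ take $3\pi/4$, and for $a=5$ take $4\pi/5$, with two exceptions:
for the pair of denominators $(4,5)$ take $(3\pi/4,2\pi/5)$, and for $(5,5)$
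take $(4\pi/5,2\pi/5)$. The two denominators are not both even, and the
inequalities follow in each case. The extreme case of the last one is
$(2\pi/3,4\pi/5)$, where equality holds. \qed

\begin{thmsum}
Suppose at least four of the fractions $b_k/a_k$ are non-integral. For every
$\beta \in \R$ there is an irreducible representation of $\pi_1(M)$ with
$\rho(\mu) = i$ and $\rho(\la) = e^{i\beta}$. Consequently, every non-trivial
surgery on $K$ has an irreducible $\SU$-representation.
\end{thmsum}

\Pf Choose four tangles with non-integral fractions, including the one with
even denominator if there is one. Give all other tangles the admissible
length $0$. Divide the four into two cyclically consecutive pairs, and give
each pair the lengths of Lemma~\ref{lesides}. The polygons of
Lemma~\ref{learea} are now quadrilaterals. The representations are
irreducible, since adjacent vertices of a quadrilateral do not commute.

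Let $\ell_0$ be the larger of the two numbers $|d-d'|$, and $\ell_1$ the
smaller of the two numbers $2\pi - d - d'$. Then
$\ell_0 \leq 2\pi/5 < \ell_1 < \pi$. For $\ell \in [\ell_0,\ell_1]$, each pair
gives a spherical triangle, possibly degenerate, with sides $d,d',\ell$. Its
area $S \in [0,2\pi]$ is given by Euler's formula
$$\cos\frac{S}{2} = \frac{1 + \cos d + \cos d' + \cos\ell}
{4\cos(d/2)\cos(d'/2)\cos(\ell/2)}.$$
Place the two triangles on opposite sides of a common side of length $\ell$.
The signed area $A(\ell)$ of the resulting quadrilateral is the sum of their
areas, and it is continuous in $\ell$.

At $\ell_0$ one triangle has area $0$. The other has area at most $\pi$,
because the numerator above is non-negative by Lemma~\ref{lesides}. At
$\ell_1$ one triangle is a hemisphere. So $A(\ell)$ takes every value in
$[\pi,2\pi]$, and by Lemma~\ref{learea}, $\re\rho(\la)$ takes every value in
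$[-1,1]$. Thus for each $\beta$ we obtain the angles $(\pi/2,\beta)$ or
$(\pi/2,-\beta)$, and twisting exchanges the two.

For the surgery $M(p/q)$, take $\beta = -p\pi/(2q)$. \qed

\section{\label{secthree}Proof of Theorem~\ref{ththree}}

Now let $K$ be the cyclic sum of three rational tangles $T_1,T_2,T_3$ with
every $a_k \geq 1$. Shorter sums are included by adding tangles of fraction
$0$. For $t \in \C$ of modulus one, let $\C_t$ denote $\C$ with each meridian
acting as multiplication by $t$. An abelian representation with
$\rho(\mu) = \xi$ has $\ad\rho = \R \oplus \C_{\xi^2}$. We will show that, on
an $\SU$-cyclic surgery, its first cohomology is at most a complex line. So
small a degeneracy can be perturbed away without creating irreducible critical
points.

\begin{lemma} \label{lehecke}
The Alexander polynomial of a two-bridge knot does not vanish at a root of
unity of odd order.
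\end{lemma}

\Pf Suppose it vanishes at a root $t$ of odd order $N$. Then $N \geq 3$. After
Galois conjugation we may take $t = e^{i\pi(N-1)/N}$, so that
$t^{1/2} - t^{-1/2} = ix$ with $x = 2\cos(\pi/2N)$. The knot has a
$2g \times 2g$ Seifert matrix $V$ with integers $c_1, \dots, c_{2g}$ on the
diagonal, ones just above it, and zeros elsewhere \cite[Chapter 12]{BZ}. Write
the $m$th leading principal minor of $t^{1/2}V - t^{-1/2}V^{T}$ as $i^mD_m$.
Then $D_m = c_mxD_{m-1} - D_{m-2}$, so $D_{2g}$ is the upper left entry of
$$G = P^{c_{2g}}S \cdots P^{c_1}S, \qquad
P = \begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix}, \quad
S = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}.$$
Since $D_{2g} = 0$, the M\"obius transformation $S^{-1}G$ fixes $\infty$.

In $\mathrm{PSL}_2(\R)$, the elements $S$ and $P$ generate the Hecke group
$\langle S \rangle * \langle SP \rangle \cong \Z/2 * \Z/2N$, in which the
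stabilizer of $\infty$ is $\langle P \rangle$ (see \cite[Section 11.3]{Be}).
The homomorphism to $\Z/2$ which is non-trivial on both $S$ and $SP$ kills
$P$. It does not kill $S^{-1}G$, a word containing $S^{\pm1}$ exactly $2g+1$
times. This is a contradiction. \qed

\vspace{12pt}

The next lemma is an $\SU$ relative of \cite[Lemma 4.1]{M}, where triangle
groups are used to find representations killing the longitude.

\begin{lemma} \label{letriangle}
If $K$ is antiparallel and $a_1,a_2,a_3 \geq 3$, then $\pi_1(M)$ has an
irreducible representation with $\rho(\mu) = i$ and $\rho(\la) = 1$.
\end{lemma}

\Pf For every $a \geq 3$, some multiple of $2\pi/a$ lies in
$[2\pi/5,2\pi/3]$. (Check $a \leq 7$ directly; for $a \geq 8$ the interval is
longer than $2\pi/a$.) Choose such a multiple $d_k$ for each $a_k$. These
lengths satisfy the triangle inequalities and have sum at most $2\pi$, so
there are $x_1,x_2,x_3 \in S^2$ with $x_k$ at distance $d_k$ from $x_{k+1}$.
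Taking $a_k\theta \in 2\pi\Z$, give $T_k$ a circular labelling with both left
labels $x_k$ and both right labels $x_{k+1}$. This defines an irreducible
$\rho$, which we may conjugate so that $\rho(\mu) = i$.

Let $D(T_k)$ be the link formed from $T_k$ by joining $nw$ to $sw$ and $ne$
to $se$. It inherits an orientation and a circular labelling, with normal
$\nu_k$ say. The total holonomy along a component is, up to inversion, the
image of the corresponding boundary curve of a Seifert surface. It lies in
$\exp(\R\nu_k)$ and commutes with a label, so it is $\pm 1$. Loops in the
Seifert surface have linking number zero with the link, so they map into the
abelian group $\exp(\R\nu_k)$. Hence the product of these signs over the
components is $1$.

For $k=1,2$, the link $D(T_k)$ is a knot, so the two strings of $T_k$ have
inverse holonomies. The two strings of $T_3$ lie on different components of
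$D(T_3)$, so their holonomies are both $1$ or both $-1$. In the product along
$K$ everything cancels, and $\rho(\la) = 1$. \qed

\begin{prop} \label{prnull}
If $M(p/q)$ is $\SU$-cyclic, $\xi^p = 1$, and $t = \xi^2 \neq 1$, then
$\dim_{\C} H^1(M;\C_t) \leq 1$.
\end{prop}

\Pf A cocycle with values in $\C_t$ amounts to an action on $\C$ in which each
Wirtinger generator is a rotation $z \mapsto tz + (1-t)c$. Call this a {\em
$t$-colouring}, the colour of an arc being the centre $c$. The coboundaries
are the constant colourings. Suppose the proposition fails, so that the
$t$-colourings of $K$ form a space of dimension at least three. Then
$\Delta_K(t) = 0$, and so $t \neq -1$.

We use three standard facts. The group of a rational tangle is free on two
meridians, so its $t$-colourings form a two-dimensional space. It is generated
by the four end meridians, so a $t$-colouring is determined by its end
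colours. And the loop around the two left ends equals the loop around the two
right ends.

Suppose first that $K$ is parallel. We claim that the end colours of each
tangle satisfy $|nw - sw| = |ne - se|$. Let $c_1,c_2$ be the colours of the two
free generators. Send these generators to the rotations through $\arg t$
about the vectors $(\delta c_1,1)$ and $(\delta c_2,1)$ in $\C \times \R$,
lifted to conjugate elements of $\SU$. To first order in $\delta$, a Wirtinger
generator of colour $c$ then has axis $(\delta c,1)$. The trace of a product
of two such elements determines the angle between their axes. The products on
the left and the right are equal, and the claim follows on letting
$\delta \to 0$.

So if both left colours are $0$, the right colours have a common value $c$.
The rotations by $t^2 \neq 1$ about $0$ and about $c$ coincide, so $c=0$.
Going around the sum, we see that a $t$-colouring of $K$ is determined by its
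two colours in one gap. This contradicts our assumption on the dimension.

Thus $K$ is antiparallel. The loop around a gap now acts trivially exactly
when the two colours there agree. If this happens in one gap, it happens in
all. The colourings with this property form a subspace $\mathcal{V}$ of
codimension at most one, so $\mathcal{V}$ contains a colouring which is
non-constant on some $T_k$. Together with the constants, it spans the
$t$-colourings of $T_k$. Hence every $t$-colouring of $K$ lies in
$\mathcal{V}$. The three gap colours embed $\mathcal{V}$ in $\C^3$, and so
$\mathcal{V} \cong \C^3$.

Choosing three distinct gap colours, we obtain a non-constant $t$-colouring
of each of the two-bridge links $D(T_k)$. Their groups are therefore
non-abelian. This rules out the unknot and the Hopf link, so every
$a_k \geq 3$. Moreover, $t$ is a root of the Alexander polynomial of the knot
$D(T_1)$, and by Lemma~\ref{lehecke} it has even order. The order of $\xi$ is
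then divisible by $4$, and so is $p$. But now the representation of
Lemma~\ref{letriangle} kills $\mu^p\la^q$, which is impossible. \qed

\vspace{12pt}

When the cohomology groups in the next proposition all vanish, it is due to
Baldwin and Sivek~\cite[Section 4]{BS}. We reduce to their argument by a
preliminary perturbation. For cylinder functions, and the compactness and
transversality results that go with them, see \cite[Section 3]{KM2}.

\begin{prop} \label{prpert}
Let $Y$ be a rational homology sphere such that every
$\rho : \pi_1(Y) \to \SU$ is abelian and has
$\dim_{\R} H^1(Y;\ad\rho) \leq 2$. Then $Y$ is an instanton L-space.
\end{prop}

\Pf The space $R = \Hom(\pi_1(Y),\SU)$ is a finite union of conjugacy
classes. These are points and $2$-spheres, with total Betti number
$|H_1(Y)|$. The Euler characteristic of $I^{\#}(Y)$ is also $|H_1(Y)|$
\cite[Corollary 1.4]{S}, so we need only prove
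$\dim I^{\#}(Y) \leq |H_1(Y)|$. We first perturb the Chern--Simons functional
on $Y$ so that its critical set is unchanged but becomes non-degenerate.

Let $A$ be a flat connection with $H^1_A \neq 0$. It is not central, so its
stabilizer is $U(1)$, acting with weight two on $H^1_A \cong \C$. Let $f$ be a
cylinder function and work in the Coulomb slice at $A$. The implicit function
theorem solves the part of the critical point equation for $\CS + \eps f$
which is orthogonal to $H^1_A$. The solutions form a smooth equivariant family
$A + z + w(\eps,z)$, for small $\eps$ and $z \in H^1_A$, with
$w(0,z) = O(|z|^2)$. Critical points near $A$ correspond to critical points of
the function
$$z \mapsto (\CS + \eps f)(A + z + w(\eps,z)),$$
and the kernels of the Hessians correspond as well. This function is rotation
invariant, so it equals $F(\eps,|z|^2)$ for a smooth $F(\eps,y)$. Points with
$z \neq 0$ are irreducible, so by hypothesis $\partial_yF(0,y) \neq 0$ for
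small $y>0$. Let $\sigma_A$ be its sign, which does not depend on $f$.

Now we choose $f$. Take based loops generating $\pi_1(Y)$, say $m$ of them,
and thicken them to a family parametrized by a disc and missing a ball in
$Y$. Holonomy embeds $R$ in $\SU^m$. Choose a smooth conjugation-invariant
function on $\SU^m$ which, near the class of each degenerate $A$, is
$\sigma_A$ times the squared distance to that class, and which vanishes near
the other classes of $R$. Let $f$ be the average over the disc of this
function of the holonomies.

Then $df = 0$ at every flat connection. A non-zero $z \in H^1_A$ moves the
holonomies in a direction not tangent to their conjugacy class. Since the
derivative of $\CS$ in the $w$ directions vanishes along the family at
$\eps=0$, we obtain
$$\partial_{\eps}F(0,|z|^2) = f(A + z + w(0,z))
= \sigma_A C|z|^2 + O(|z|^3)$$
with $C>0$. Thus $\sigma_A\partial_{\eps}\partial_yF > 0$ near $(0,0)$. As
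$\sigma_A\partial_yF(0,y) \geq 0$, it follows that
$\sigma_A\partial_yF(\eps,y) > 0$ for all small $\eps > 0$ and all $y$ in a
fixed interval $[0,y_0]$. So $A$ is the only critical point in a fixed
neighbourhood, and it is non-degenerate. By compactness, critical points of
$\CS + \eps f$ approach flat connections as $\eps \to 0$. Hence, for small
$\eps > 0$, the critical points are exactly the flat connections, and all are
non-degenerate.

The instanton homology of $Y \# T^3$, with the usual non-trivial bundle on
$T^3$, has dimension $2\dim I^{\#}(Y)$ \cite{S}. That bundle has two flat
connections on $T^3$, both irreducible and non-degenerate. Form the connected
sum in the ball missed by $f$. The critical set of $\CS + \eps f$ on
$Y \# T^3$ is then two copies of $R$.

This critical set is Morse--Bott. Indeed, an element of the kernel of the
Hessian is closed, hence exact, on the punctured $T^3$. After an infinitesimal
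gauge transformation it vanishes there, and so extends by zero to an element
of the kernel on $Y$. By non-degeneracy this is $d_A\psi$, with $\psi$ parallel
on the ball. The element is therefore tangent to the family of critical points
obtained by varying the gluing.

As in \cite[Section 4]{BS}, add a small perturbation which restricts to a
Morse function with two critical points on each sphere. The resulting Floer
complex has $2|H_1(Y)|$ generators, which gives the required bound. \qed

\begin{thmthree}
Every $\SU$-cyclic surgery on a Montesinos knot with at most three tangles is
an instanton L-space.
\end{thmthree}

\Pf Let $Y = M(p/q)$ be $\SU$-cyclic, so $p \neq 0$. Every representation
$\rho$ of $\pi_1(Y)$ is conjugate to one with $\rho(\mu) = \xi \in \C$ and
$\xi^p = 1$. As $b_1(Y) = 0$, we have
$H^1(Y;\ad\rho) = H^1(Y;\C_{\xi^2})$, and this vanishes if $\xi^2 = 1$.
Otherwise it embeds in $H^1(M;\C_{\xi^2})$, because $\pi_1(M)$ maps onto
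$\pi_1(Y)$. By Proposition~\ref{prnull} its real dimension is at most two,
and Proposition~\ref{prpert} applies. \qed

\end{document}
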